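\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Links}{\mathcal{L}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Damage spreading in Boolean networks]{An approximation of damage spreading in large quenched Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{60K35, 60J80, 92C42}
\keywords{random Boolean networks, damage spreading, branching processes, limit theorems}

\begin{abstract}
One node is flipped in a large random Boolean network whose wiring and rules are drawn once and then kept fixed. The annealed approximation of Derrida and Pomeau predicts that in the chaotic phase the damage invades, with positive probability, a positive fraction of the nodes. Its growth has so far been verified only while its size is a small power of the size of the network. We prove the prediction throughout the chaotic phase, for Kauffman's model and for any distribution of rules with a bounded number of inputs and a stable density of ones. From the flip until after saturation, the damage equals a nonlinear transformation of a Galton-Watson process, up to a vanishing relative error.
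\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}

A gene regulatory network can be pictured as a large collection of switches, each controlled by a few others. Kauffman \cite{K69} proposed to draw the connections and the switching rules at random. One of the basic questions about his model is whether a change in a single switch stays local or takes over the network.

There are $N$ nodes, each with $K$ input wires. The wire $(i,a)$ points to the node $I(i,a)$, and these nodes are i.i.d.\ uniform on $\{1,\dots,N\}$. Independently of the wires, the nodes receive i.i.d.\ rules $\phi_i:\{0,1\}^K\to\{0,1\}$ with a law $\nu$. The state of the network evolves by
\begin{equation}\label{X}
X_{t+1}(i)=\phi_i\big(X_t(I_i)\big),\qquad X_t(I_i):=\big(X_t(I(i,1)),\dots,X_t(I(i,K))\big).
\end{equation}
The network is \emph{quenched}: the same wires and rules are used at all times. We keep $K$ and $\nu$ fixed and let $N\to\infty$. The wires of a node are exchangeable, so no generality is lost by taking $\nu$ invariant under permutations of the arguments. Rules may ignore some of their arguments, so bounded random numbers of inputs are included.

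Let $X'$ solve \eqref{X} on the same network, with $X'_0$ obtained from $X_0$ by flipping node $1$. We study the \emph{damage}, its size and its density,
$$
D_t=\{i:X_t(i)\ne X'_t(i)\},\qquad Z_t=|D_t|,\qquad \ol Z_t=Z_t/N.
$$
For $\phi\sim\nu$ and independent Bernoulli$(r)$ variables $u_1,\dots,u_K$, put
$$
b(r)=\P\big(\phi(u)=1\big),\qquad q(r)=\P\big(\phi(0,u_2,\dots,u_K)\ne\phi(1,u_2,\dots,u_K)\big).
$$
These polynomials are the bias and the sensitivity of the rules.

\subsection{Large initial damage}

Derrida and Pomeau \cite{DP} replaced the network by an \emph{annealed} one, which is drawn afresh at every step. Let $\mu_t$ be the empirical distribution of the pairs $(X_t(i),X'_t(i))$. In the annealed network $\mu_{t+1}\approx\Phi(\mu_t)$, where $\Phi(\mu)$ is the law of $(\phi(u),\phi(u'))$ when $\phi\sim\nu$ and the pairs $(u_a,u'_a)$ are i.i.d.\ with law $\mu$.

The density of ones in each copy then evolves under $b$. Suppose it has settled at a fixed point $p$. Then $\mu_t$ has the form
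\begin{equation}\label{muz}
\mu^z(01)=\mu^z(10)=z/2,\qquad \mu^z(11)=p-z/2,\qquad \mu^z(00)=1-p-z/2,
\end{equation}
and the density of the damage follows the iterates of the polynomial
$$
f(z):=\Phi(\mu^z)(01)+\Phi(\mu^z)(10).
$$
Its slope at the origin is the average sensitivity $\rho:=Kq(p)$, cf.\ \cite{SK}. In the \emph{chaotic phase} $\rho>1$ the origin is repelling and the iterates approach a fixed point $z_*>0$.

Derrida and Weisbuch \cite{DW} showed that this recursion is also valid in Kauffman's quenched network at times small compared with $\log N$. At such times the nodes which can influence a typical node form a tree, so no rule is consulted twice. If the two copies differ initially on a positive fraction of the nodes, this is enough to see the approach to $z_*$.

\subsection{Small initial damage}

After a single flip, the annealed theory predicts growth at rate $\rho$ and saturation at the level $z_*N$ after about $\log_\rho N$ steps. The rigorous results cover only the beginning of this growth.

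Lynch \cite{L02} proved for a general class of rules that, when $\rho>1$, the effect of a flip survives with positive probability, and grows geometrically, for a small constant multiple of $\log N$ steps. Among his open problems he notes that it might vanish afterwards \cite[Section 8]{L02}. An explicit horizon is given by the following result, stated there for nodes with distinct inputs.

\begin{theorem}[\cite{SVMAR}]\label{thm:old}
Suppose that the entries of the truth tables are i.i.d., or that $b(1/2)=1/2$. Let $X_0$ be uniformly distributed. Then
$$
\big|\E Z_t-(Kq(1/2))^t\big|\le N^{-1/4}\quad\text{for}\quad t\le \tfrac14\log_K N.
$$
\end{theorem}

At this horizon the expected damage is at most of order $N^{1/4}$. The authors of \cite{SVMAR} describe the relation between short-run and long-run sensitivity as an open question. Persistence for long times has been proved for a threshold contact process on the quenched graph \cite{CD,MV}. That process, however, replaces the fixed rules by fresh coin tosses.

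The obstacle is that the tree approximation expires too early. Neighborhoods grow at rate $K$ and the damage at rate $\rho\le K$. When $\rho<K$, a typical node can be influenced by a positive fraction of the network, along many paths and through its own past, while the damage is still of size $N^{1-c}$.

\subsection{This paper's contribution}

We show that the damage does reach the level $z_*N$, and we describe its whole trajectory.

The form of the answer comes from Bauman, Chigansky and Klebaner \cite{BCK}, who, building on \cite{CJK}, studied a population started from one individual in a large habitat. They observed that its density is close to $H(\ol Y_t)$ from the first generation on. Here $\ol Y_t$ is the density of a Galton-Watson process and
\begin{equation}\label{H}
H(x):=\lim_{n\to\infty}f^n(x/\rho^n),\qquad x\ge0,
\end{equation}
with $f^n$ the $n$-th iterate of the mean dynamics. Since $H(\rho x)=f(H(x))$, this function turns linear growth into the nonlinear dynamics, and the error obeys a linear recursion. We regard the damage as such a population, with the network as its habitat.

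In \cite{BCK} each generation brings new randomness, so the terms which drive the error are controlled by martingale estimates. Here nothing is random once the network is drawn, and the work lies in controlling these terms. We use two devices.

The first is to \emph{erase} a few nodes and run the network in three-valued logic, which goes back to Eichelberger \cite{E65} and is related to Flyvbjerg's stable core \cite{F88}. The resulting trajectory is exactly independent of the erased nodes, as in the cavity method. We prove that the unknown values spread at rate $\rho$ rather than $K$, which lets us follow the damage up to size $N^{1-\eps}$.

This cannot reach saturation, because erasing a node disturbs the network as much as the flip does. The second device is to condition on the values carried by the wires during a short initial period, in the spirit of Bolthausen's conditioning on past iterates \cite{B14}. The wires remain independent, and a node now needs to be erased only after that period. This gains a power of $N$, enough to pass through saturation.

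Our results concern times up to $(1+\delta)\log_\rho N$ for a small $\delta>0$. We do not determine how long the saturated damage persists after that.

\section{The main result}

Our assumptions are as follows.

\begin{enumerate}
\addtolength{\itemsep}{0.5\baselineskip}
\renewcommand{\theenumi}{a\arabic{enumi}}
\item\label{a1} The bias $b$ has a fixed point $p\in(0,1)$ with $|b'(p)|<1$.
\item\label{a2} The network is chaotic: $\rho=Kq(p)>1$.
\item\label{a3} The initial state $X_0$ is deterministic and its density of ones is $p_0+O(N^{-1/3})$, where $p_0\in(0,1)$ and the iterates $p_t:=b^t(p_0)$ converge to $p$.
\end{enumerate}

\begin{remark}
An initial state with i.i.d.\ Bernoulli$(p_0)$ entries, independent of the network, is covered by conditioning on it. Assumption \eqref{a1} keeps the density of ones in place while the damage grows. The simulations in \cite{SVMAR} show that without such stability an initially growing damage can be suppressed.
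\end{remark}

Put $q_t=q(p_t)$. Let $Y$ be the Galton-Watson process with $Y_0=1$ in which the individuals of generation $t$ have Poisson$(Kq_t)$ offspring. These means converge to $\rho$ geometrically, and they equal $\rho$ if $p_0=p$ or if $q$ is constant. Let $\ol Y_t=Y_t/N$ and $W=\lim_t\rho^{-t}Y_t$. The event $\{W>0\}$ has positive probability and coincides a.s.\ with survival of $Y$, see Section \ref{sec:GW}.

\begin{theorem}\label{thm:main}
Assume \eqref{a1}--\eqref{a3}. There are a constant $\delta>0$ and a coupling of the network with $Y$ such that, with probability tending to one as $N\to\infty$,
$$
\big|\ol Z_t-H(\ol Y_t)\big|\le N^{-\delta}H(\ol Y_t)\quad\text{for all}\quad 0\le t\le(1+\delta)\log_\rho N.
$$
\end{theorem}

The function $H$ increases from $H(0)=0$ to $z_*$. The theorem therefore gives the time, the shape and the size of the avalanche. It also gives the fraction of nodes which trigger an avalanche in a single typical network.

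\begin{cor}\label{cor}
Assume \eqref{a1}--\eqref{a3}.\footnote{We write $[x]$ for the integer part of $x$, and $\{x\}=x-[x]$.}
\begin{enumerate}
\item[(i)] For $n_1=[\log_\rho N]$ and every fixed $k\in\mathbb Z$,
$$
\ol Z_{n_1+k}-H\big(W\rho^{\,k-\{\log_\rho N\}}\big)\xrightarrow[N\to\infty]{\P}0.
$$
\item[(ii)] Let $n=[(1+\delta)\log_\rho N]$, and let $\ol Z^{(i)}_n$ be the density of the damage caused by flipping node $i$. The empirical distribution of $\ol Z^{(1)}_n,\dots,\ol Z^{(N)}_n$ converges weakly, in probability, to the law of $z_*\mathbf 1_{\{W>0\}}$.
\end{enumerate}
\end{cor}

\begin{example}
In Kauffman's model the entries of the truth tables are i.i.d.\ Bernoulli$(p)$. Then $b\equiv p$, $q\equiv2p(1-p)$ and
$$
f(z)=2p(1-p)\big(1-(1-z)^K\big).
$$
The theorem applies in the whole chaotic phase $2Kp(1-p)>1$, for every $p_0\in(0,1)$. For $K=3$ and $p=1/2$, about $58\%$ of the nodes trigger an avalanche. Each such avalanche saturates at the density $z_*=(3-\sqrt5)/2$.
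\end{example}

\begin{example}
If $\nu$ is invariant under negation of any argument, then $b$ and $q$ are constant, and only \eqref{a2} needs to be checked. This includes the majority of $K\ge3$ randomly signed inputs, $K$ odd, for which $\rho=K2^{1-K}\binom{K-1}{(K-1)/2}$.
\end{example}

\begin{example}
If every node computes the parity of $K\ge2$ inputs, then $b(r)=\frac12(1-(1-2r)^K)$, $p=1/2$ and $\rho=K$. Here $f=b$ and $H(x)=\frac12(1-e^{-2x})$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}

After some deterministic preliminaries (Section \ref{sec:H}), we bound the effect of erasing nodes (Section \ref{sec:erase}) and use it to estimate probabilities of long paths (Section \ref{sec:paths}). This shows that $Z$ follows $Y$ until shortly before saturation (Section \ref{sec:GW}). We then prove that each step of the quenched network is close to an annealed step, until after saturation (Section \ref{sec:ann}). The error recursion for $\ol Z_t-H(\ol Y_t)$ completes the proof (Section \ref{sec:approx}).

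Throughout, $N$ is large, and $C,c$ are positive constants which do not depend on $N$, on time or on the choice of nodes. We write w.h.p.\ for probability $1-o(1)$. We write w.o.p.\ (with overwhelming probability) for probability $1-O(N^{-A})$ for every fixed $A$, with the same uniformity.

Note that $1<\rho\le K$. Put $\theta=(\log\rho)/(8K)$ and fix $\eps>0$ so small that
\begin{equation}\label{eps}
\eps\le\frac{\theta}{8\log_\rho K}\qquad\text{and}\qquad|p_t-p|\le C\rho^{-4\eps t},\quad t\ge0.
\end{equation}
This is possible by \eqref{a1} and \eqref{a3}. In particular, $\eps\le\theta/8<1/100$. Define
$$
n_0=[(1-\eps)\log_\rho N],\qquad n_2=[(1+\eps)\log_\rho N],\qquad \eta=N^{-\eps/20}.
$$

\subsection{Properties of $\mathbf H$ and of the bias}\label{sec:H}

Let $\sigma=2p(1-p)$.

\begin{lemma}\label{lem:H}
The polynomial $f$ is $\rho$-Lipschitz on $[0,2\sigma]$ and has a unique fixed point $z_*$ in $(0,\sigma]$. The limit \eqref{H} exists and defines a nondecreasing $1$-Lipschitz function with values in $[0,\sigma]$. Moreover,
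$$
H(\rho x)=f(H(x)),\qquad 0\le x-H(x)\le Cx^2,\qquad H(x)\ge c\,(x\wedge1),
$$
and $H(x)\to z_*$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Expand $\phi$ in the $p$-biased Fourier basis \cite[Chapter 8]{OD}, and let $w_j\ge0$ be its expected weight at level $j$. Under $\mu^z$ the two coordinates are Bernoulli$(p)$ with correlation $1-z/\sigma$. Hence
$$
f(z)=\E\big(\phi(u)-\phi(u')\big)^2=2\sum_{j=1}^Kw_j\big(1-(1-z/\sigma)^j\big).
$$
The definition of $f$ gives $f'(0)=\rho$, and so this formula gives $|f'|\le\rho$ on $[0,2\sigma]$. It also shows that $f$ is increasing and concave on $[0,\sigma]$.

Since $b(p)=p$, we have $\sum_{j\ge1}w_j\le p(1-p)$, that is, $f(\sigma)\le\sigma$. As $f'(0)>1$, the concavity is strict, and there is exactly one fixed point in $(0,\sigma]$.

The functions $H_n(x)=f^n(x/\rho^n)$ are nondecreasing and $1$-Lipschitz on $[0,\sigma\rho^n]$. On this interval $0\le\rho z-f(z)\le Cz^2$, applied at $z=x/\rho^{n+1}$, gives
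$$
0\le H_n(x)-H_{n+1}(x)\le Cx^2\rho^{-n}.
$$
Thus the limit exists, and $0\le x-H(x)\le Cx^2$ for $x\le\sigma$, hence for all $x$. The lower bound on $H$ follows by monotonicity. The functional equation is the limit of $H_{n+1}(\rho x)=f(H_n(x))$. It shows that $H(\infty)>0$ is a fixed point of $f$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $r_t\in[0,1]$ satisfy $|r_0-p_0|\le e$ and $|r_{t+1}-b(r_t)|\le e$ for $t<n$. If $e\le c$, then $|r_t-p_t|\le Ce$ for $t\le n$. The constants do not depend on $n$.
\end{lemma}

\begin{proof}
Choose $\lambda<1$ and $c_0>0$ such that $|b'|\le\lambda$ within distance $2c_0$ of $p$. Choose $t_*$ such that $|p_t-p|\le c_0$ for $t\ge t_*$. Up to time $t_*$ the difference $d_t=|r_t-p_t|$ is at most $Ce$, since $b$ is Lipschitz. Afterwards $d_{t+1}\le\lambda d_t+e$ as long as $d_t\le c_0$. For small $e$ the claim follows by induction.
\end{proof}

By \eqref{a2} the law $\nu$ charges nonconstant rules. Hence $0<b(r)<1$ and $q(r)>0$ for $r\in(0,1)$, and so $q_t\ge c$. Write $q_\infty=q(p)=\rho/K$. By \eqref{eps}, for every finite set $T$ of times,
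\begin{equation}\label{prod}
c\le\prod_{t\in T}\frac{q_t}{q_\infty}\le C.
\end{equation}
In particular, $\Lambda_t:=\E Y_t=\prod_{r<t}Kq_r$ is of order $\rho^t$, and $\Lambda_t/\rho^t$ has a positive limit.

\subsection{Erasing nodes}\label{sec:erase}

Extend each rule to $\{0,1,*\}^K$ as follows. If all ways of replacing the stars in $u$ by zeros and ones give the same value, then $\phi(u)$ is that value. Otherwise $\phi(u)=*$. Write $u\preceq v$ if $v$ is obtained from $u$ by turning some entries into stars. The extended rules are monotone in this order.

For a set of nodes $S$ and a time $r\ge0$, let $\xi^{S,r}$ be the trajectory started from $X_0$ which follows \eqref{X}, except that
$$
\xi^{S,r}_t(i)=*\quad\text{for}\quad i\in S,\ t\ge r.
$$
Put $\xi^S=\xi^{S,0}$. Induction on time gives three properties.
\begin{enumerate}
\item[(E1)] If $S\subseteq S'$, then $X_t\preceq\xi^{S,r}_t\preceq\xi^{S'}_t$. If $1\in S$, then also $X'_t\preceq\xi^S_t$.
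\item[(E2)] The trajectory $\xi^S$ is determined by the wires and rules of the nodes outside $S$.
\item[(E3)] There are no stars in $\xi^{S,r}$ before time $r$. A star at a node outside $S$ requires a star at one of its inputs one step earlier.
\end{enumerate}

Let $V^S_t$ be the density of stars in $\xi^S_t$, and let $\ol X_t$ be the density of ones in $X_t$. Call $\xi^S_t$ \emph{regular} if $V^S_t\le N^{-\eps/2}$ and its density of ones is within $2\eta$ of $p_t$.

\begin{lemma}\label{lem:erase}
Let $k=[N^{\eps/8}]$ and $|S|\le k$. Then w.o.p., for all $t\le n_0$, the state $\xi^S_t$ is regular and $|\ol X_t-p_t|\le\eta$.
\end{lemma}

\begin{proof}
\underline{Step 1: a moment recursion.}
Let $g^S_t$ be the conditional probability, given $\xi^S_t$, that $\phi(u)=*$, where $\phi\sim\nu$ and the entries of $u$ are sampled independently from those of $\xi^S_t$. Clearly $g^S_t\le KV^S_t$. By separating the case of exactly one star, we also get
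\begin{equation}\label{g}
g^S_t\le Kq_t(1+C\eta)V^S_t\quad\text{if $\xi^S_t$ is regular}.
\end{equation}

Let $U$ be disjoint from $S$. If $\xi^S_{t+1}(i)=*$ for some $i\in U$, then $\phi_i(\xi^{S\cup U}_t(I_i))=*$ by (E1). By (E2), given $\xi^{S\cup U}$, the latter events are independent over $i\in U$, each with probability $g^{S\cup U}_t$. Therefore
$$
\P\big(\xi^S_{t+1}(i)=*\text{ for all }i\in U\big)\le\E\big(g^{S\cup U}_t\big)^{|U|}.
$$
Suppose $|S|\le\ell$ and expand $(V^S_{t+1})^j$ as a sum over $j$-tuples of nodes. At most $\binom jrN^r(\ell+j)^{j-r}$ tuples contain exactly $r$ distinct nodes outside $S$. Put $M_j(t,\ell)=\max_{|S|\le\ell}\|V^S_t\|_j$, where $\|\cdot\|_j$ is the $L^j$ norm. Jensen's inequality and the binomial formula give
\begin{equation}\label{rec}
M_j(t+1,\ell)\le\frac{\ell+j}N+\max_{|S|\le\ell+j}\|g^S_t\|_j.
\end{equation}

\medskip\noindent
\underline{Step 2: a crude bound.}
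Let $\tau\le n_0$, which may depend on $N$. Suppose that for all fixed $j,B\in\mathbb N$,
\begin{equation}\label{hyp}
M_j(t,Bk)\le C_{j,B}\,\rho^tk/N,\qquad t\le\tau.
\end{equation}
This holds for $\tau=0$. Put $L=[\frac\eps4\log_KN]$ and $\tau'=(\tau+L)\wedge n_0$. We will extend \eqref{hyp} to $t\le\tau'$.

Iterate \eqref{rec} at most $L$ times with the bound $g^S_t\le KV^S_t$, and note that $jn_0\le k$. For $t\le\tau'$ this gives
$$
M_j(t,Bk)\le C_{j,B}K^L\rho^{n_0}k/N\le C_{j,B}N^{-5\eps/8}.
$$
Since $j$ is arbitrary, Markov's inequality shows that
\begin{equation}\label{crude}
V^S_t\le N^{-\eps/2}\quad\text{w.o.p.},\qquad t\le\tau',\quad|S|\le Bk.
\end{equation}

\medskip\noindent
\underline{Step 3: the density of ones.}
We use Hoeffding's inequality \cite{Hoef}. The mean of $k$ variables with values in $[0,1]$, independent or sampled without replacement, deviates from its expectation by more than $x$ with probability at most $2e^{-2kx^2}$.

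Let $U$ be a uniformly chosen set of $k$ nodes, independent of the network, and let $t<\tau'$. The average of $X_{t+1}$ over $U$ is w.o.p.\ within $k^{-1/2}\log N$ of $\ol X_{t+1}$.

Given $U$ and $\xi^U$, the variables $\phi_i(\xi^U_t(I_i))$, $i\in U$, are i.i.d. Each equals $X_{t+1}(i)$ unless it is a star, which has probability at most $KV^U_t$. Its probability of being $1$ is within $CV^U_t$ of $b(\ol X_t)$, by (E1). Apply Hoeffding's inequality to the numbers of ones and of stars among them. Together with \eqref{crude} this gives, w.o.p.,
$$
|\ol X_{t+1}-b(\ol X_t)|\le CN^{-\eps/16}\log N.
$$
By Lemma \ref{lem:stab}, w.o.p.\ $|\ol X_t-p_t|\le\eta$ for all $t\le\tau'$. With \eqref{crude} and (E1), it follows that $\xi^S_t$ is w.o.p.\ regular for $t\le\tau'$ and $|S|\le Bk$.

\medskip\noindent
\underline{Step 4: the sharp bound.}
We can now use \eqref{g} in \eqref{rec}. The irregular event contributes at most $C_{j,B}/N$ to the norm. Hence, for $t<\tau'$ and $\ell\le Bk$,
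$$
M_j(t+1,\ell)\le Kq_t(1+C\eta)M_j(t,\ell+j)+C_{j,B}k/N.
$$
Iterating from time $0$, and using \eqref{prod} and $\eta n_0\to0$, we obtain \eqref{hyp} for $t\le\tau'$. Since $n_0/L$ is bounded, a bounded number of such extensions reaches $n_0$. Step 3 of the last one proves the lemma.
\end{proof}

The flipped state $X'_0$ also satisfies \eqref{a3}. So this lemma and the next two also hold for the erased trajectories started from $X'_0$.

\subsection{Paths and returns}\label{sec:paths}

A \emph{link} from $j$ to $i$ is a triple $(j,a,i)$. It is \emph{present} if $I(i,a)=j$. A \emph{walk} is a sequence of links, each starting where the previous one ends. A \emph{path} is a walk whose nodes are distinct.

Let $S$ be a set of at most $2n_2+2$ nodes, and let $\Links$ be a set of links between nodes of $S$ which use distinct wires. Let $R\subseteq S$ consist of nodes that receive exactly one link of $\Links$, and attach a time $t_i\le n_0$ to each $i\in R$. We call $i\in R$
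\begin{itemize}
\item \emph{open} if $\phi_i(\xi^S_{t_i}(I_i))=*$;
\item \emph{clear} if its $K-1$ wires not used by $\Links$ point to nodes which are not starred in $\xi^S_{t_i}$.
\end{itemize}

\begin{lemma}\label{lem:pattern}
The probability that all links of $\Links$ are present and all nodes of $R$ are open equals
$$
N^{-|\Links|}\big(1+O(\eta\log N)\big)\prod_{i\in R}q_{t_i}.
$$
The same is true if the nodes of $R$ are also required to be clear.
\end{lemma}

\begin{proof}
The links are present with probability $N^{-|\Links|}$, independently of $\xi^S$, by (E2). Condition on their presence and on $\xi^S$. The rules and the remaining wires of the nodes of $R$ are still independent, with their original laws. The wire of $i\in R$ used by $\Links$ points into $S$ and so carries a star.

If $\xi^S_{t_i}$ is regular, then $i$ fails to be clear with probability $O(\eta)$, and it is open and clear with probability $q_{t_i}+O(\eta)$. Multiply over $i\in R$. The irregular event is negligible by Lemma \ref{lem:erase}, because $\prod_{i\in R}q_{t_i}\ge N^{-C}$.
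\end{proof}

Next we show that the disturbance caused by erasing a node is unlikely to come back to it, or to run into its own track. Fix a set $U$ of at most two nodes and times $r\le n_0$ and $t\le n_2$. A \emph{return} is a present walk through nodes $i_0,\dots,i_{\ell+1}$, $\ell\ge0$, such that
\begin{itemize}
\item $i_0\in U$ and $i_{\ell+1}\in U\cup\{i_1,\dots,i_\ell\}$;
\item for some $\tau\ge r$ with $\tau+\ell\le t$, we have $\xi^{U,r}_{\tau+l}(i_l)=*$ for $l=0,\dots,\ell$.
\end{itemize}

\begin{lemma}\label{lem:return}
The probability that a return exists is at most
$$
C(\log N)^3N^{-1}\rho^{\,n_0-r}K^{(t-n_0)^+}.
$$
\end{lemma}

\begin{proof}
By passing to an initial segment, we may assume that $i_1,\dots,i_\ell$ are distinct and lie outside $U$. The $\ell+1$ links then start at distinct nodes, so they can all be present only if they use distinct wires. For given $\tau$ and $\ell$ there are at most $2(NK)^\ell(\ell+2)K$ such walks.

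Take $S=U\cup\{i_1,\dots,i_\ell\}$. By (E1), $\phi_{i_l}(\xi^S_{\tau+l-1}(I_{i_l}))=*$ for $l=1,\dots,\ell$. Let $\ell_1$ be the number of these indices with $\tau+l-1\le n_0$. Then
$$
\ell_1\le n_0-r+1\qquad\text{and}\qquad\ell-\ell_1\le(t-n_0)^+.
$$
Let $R$ consist of the corresponding $\ell_1$ nodes, except possibly the one which receives the last link. By Lemma \ref{lem:pattern} and \eqref{prod}, the walk is a return with this $\tau$ with probability at most $CN^{-\ell-1}q_\infty^{\ell_1}$. Now use $K^\ell q_\infty^{\ell_1}=\rho^{\ell_1}K^{\ell-\ell_1}$ and sum over $\tau,\ell\le n_2$.
\end{proof}

\subsection{The auxiliary Galton-Watson process}\label{sec:GW}

The martingale $Y_t/\Lambda_t$ has increments of variance $1/\Lambda_{t+1}$. Hence it converges a.s.\ and in $L^2$, and $\P(W>0)>0$. Chebyshev's inequality gives $\P(W=0\mid Y_t)\le C/Y_t$. The offspring means are bounded, so $Y_t$ tends a.s.\ to $0$ or to $\infty$. Thus $W>0$ a.s.\ on survival.

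Put $s=[\frac\eps{80}\log_KN]$, and fix $\alpha\in(0,\eps)$ such that
\begin{equation}\label{alpha}
\rho^{-s}+\eta\log N\le CN^{-4\alpha}.
\end{equation}

\begin{lemma}\label{lem:couple}
The network can be coupled with $Y$ so that w.h.p.\ $Z_t=Y_t$ for all $t\le s$. The damages caused by flipping two different nodes can be coupled in the same way with two independent copies of $Y$.
\end{lemma}

\begin{proof}
Let $B_l$ be the set of nodes reached from node $1$ by present paths of length at most $l$. Counting paths gives $\E|B_l|\le2K^l$. So w.h.p.\ $|B_s|\le N^{\eps/40}$ and $|B_{2s}|\le N^{1/2}$.

Explore $B_s$ breadth first, revealing the wires which point to each node of $B_{s-1}$ in turn. Suppose $j$ nodes have been discovered so far, without collisions. The number of wires pointing to the next node is binomial, within total variation distance $O(j/N)$ of Poisson$(K)$. The probability of a collision, namely that one of these wires belongs to a discovered node or that two belong to the same node, is also $O(j/N)$. Thus w.h.p.\ the exploration produces a tree, which agrees with $s$ generations of a Poisson$(K)$ Galton-Watson tree.

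Put $S=B_s$. Condition on this tree and on the wires and rules of the nodes outside $S$. This determines $\xi^S$. Up to time $s$ its stars lie in $B_{2s}$, and its other entries agree with $X$. By Lemma \ref{lem:erase}, w.h.p.\ $\xi^S_t$ is therefore regular for all $t\le s$.

The unrevealed wires of the nodes of $S$ are conditionally independent and uniform on the complement of $B_{s-1}$. Define open and clear nodes as before, using the links of the tree and attaching the time $t-1$ to the nodes of generation $t\ge1$. Independently of the others, such a node is clear with probability $1-O(\eta)$, and open with probability $q_{t-1}+O(\eta)$. Since $\eta|S|\to0$ w.h.p., all these nodes are w.h.p.\ clear, and the open ones can be coupled with an independent thinning with probabilities $q_{t-1}$.

For $t\le s$ the damage $D_t$ is contained in generation $t$ of the tree. By (E1), a clear node of this generation belongs to $D_t$ if and only if it is open and its parent belongs to $D_{t-1}$. Thinning a Poisson tree gives the first claim. For the second, explore from both nodes and let $S$ be the union of the two trees.
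\end{proof}

\begin{lemma}\label{lem:linear}
W.h.p., $|Z_t/\Lambda_t-Z_s/\Lambda_s|\le N^{-\alpha}$ for all $s\le t\le n_0$.
\end{lemma}

\begin{proof}
\underline{Step 1: reduction to paths.}
Call a present walk through $i_0=1,i_1,\dots,i_t$ \emph{active} if $i_l\in D_l$ for every $l$. Call it \emph{clean} if, in addition, for every $l\ge1$ the other $K-1$ wires of $i_l$ point outside $D_{l-1}$. Let $P_t$ and $Q_t$ be the numbers of active paths and of clean paths of length $t$.

A clean path is determined by its endpoint, so $Q_t\le Z_t$. Each node of $D_t$ is the endpoint of an active walk. By (E1), an active walk of length at most $n_0$ which is not a path contains a return with $U=\{1\}$, $r=0$ and $t=n_0$. By Lemma \ref{lem:return} such a return has probability $O(N^{-\eps}\log^3N)$. Hence w.h.p.
\begin{equation}\label{sandwich}
Q_t\le Z_t\le P_t,\qquad t\le n_0.
\end{equation}

Fix a path from node $1$, let $S$ contain its nodes, and attach the time $l-1$ to $i_l$. If the path is active, then all $i_l$, $l\ge1$, are open, by (E1). Conversely, suppose that it is present and these nodes are open and clear. Then it is clean, by induction on $l$. Indeed, the other inputs of $i_l$ carry the same values in $X$, $X'$ and $\xi^S$, and at these values $\phi_{i_l}$ is sensitive to the remaining input.

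There are $K^t(N-1)\cdots(N-t)$ paths of length $t$ from node $1$. By Lemma \ref{lem:pattern}, both $\E P_t$ and $\E Q_t$ equal $\Lambda_t(1+O(\eta\log N))$. Thus
\begin{equation}\label{first}
\E(P_t-Q_t)\le C\Lambda_t\,\eta\log N.
\end{equation}

\medskip\noindent
\underline{Step 2: the second moment.}
We claim that for $t,t'\le n_0$,
\begin{equation}\label{second}
\frac{\E P_tP_{t'}}{\Lambda_t\Lambda_{t'}}=\sum_{r=0}^{t\wedge t'}\frac1{\Lambda_r}+O(\eta\log N).
\end{equation}
Let $\omega,\omega'$ be paths from node $1$ of lengths $t,t'$, and let $S$ be the set of their nodes. Let $r$ be the length of their longest common initial segment. Call the pair a \emph{fork} if the nodes of $\omega'$ after position $r$ avoid $\omega$.

For given $r$ there are $K^n(N-1)\cdots(N-n)$ forks, where $n=t+t'-r$. In a fork every node other than $1$ receives exactly one link. Step 1 and Lemma \ref{lem:pattern} show that these forks contribute $\Lambda_t\Lambda_{t'}\Lambda_r^{-1}(1+O(\eta\log N))$ to $\E P_tP_{t'}$.

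For the remaining pairs, divide the links of $\omega'$ into three kinds:
\begin{enumerate}
\item[(1)] links of $\omega$;
\item[(2)] links ending outside $\omega$, say $n'$ of them;
\item[(3)] all other links, say $\chi$ of them.
\end{enumerate}
Since the pair is not a fork, $\chi\ge1$: the first link after position $r$ which ends on $\omega$ is of the third kind.

A link of the second kind cannot be followed by one of the first kind. So the sequence of kinds is specified by the positions of the links of the third kind and by the number of links of the first kind in each of the $\chi+1$ remaining stretches. This leaves at most $(n_0+1)^{2\chi+1}$ sequences. Given the preceding part of $\omega'$, links of the three kinds can be chosen in at most $1$, $NK$ and $Kn_0$ ways respectively.

The two paths have $t+n'+\chi$ distinct links, which must use distinct wires in order to be present. Exactly $t+n'-\chi$ nodes receive a single link. Each time is attached to at most two of these nodes. By Lemma \ref{lem:pattern} and \eqref{prod}, both paths are active with probability at most $CN^{-t-n'-\chi}q_\infty^{\,t+n'-\chi}$.

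There are at most $(NK)^t$ choices of $\omega$. Hence the pairs which are not forks contribute at most
$$
Cn_0\sum_{n'\le t'}\sum_{\chi\ge1}\rho^{t+n'}\big(Cn_0^3/N\big)^\chi\le C\rho^{t+t'}N^{-1}\log^4N.
$$
This proves \eqref{second}.

\medskip\noindent
\underline{Step 3.}
By \eqref{second} and \eqref{alpha}, for $s\le t\le n_0$,
$$
\E\Big(\frac{P_t}{\Lambda_t}-\frac{P_s}{\Lambda_s}\Big)^2=\sum_{r=s+1}^t\frac1{\Lambda_r}+O(\eta\log N)\le CN^{-4\alpha}.
$$
Apply Markov's inequality to this bound and to \eqref{first}, take a union bound over $t$, and use \eqref{sandwich}.
\end{proof}

\subsection{The annealed recursion}\label{sec:ann}

Recall that $\mu_t$ is the empirical distribution of the pairs $(X_t(i),X'_t(i))$.

\begin{lemma}\label{lem:step}
For all $t<n_2$ and $w\in\{0,1\}^2$,
$$
\E\big|\mu_{t+1}(w)-\Phi(\mu_t)(w)\big|\le CN^{-3\eps}.
$$
\end{lemma}

\begin{proof}
We use the following bound twice. Let $\zeta_1,\dots,\zeta_N$ take values in $[-1,1]$. Suppose that for each pair $u\ne v$ there are variables $\tilde\zeta_u,\tilde\zeta_v$ in $[-1,1]$, which may depend on the pair, such that $\E\tilde\zeta_u\tilde\zeta_v=0$ and both $\E|\zeta_u-\tilde\zeta_u|$ and $\E|\zeta_v-\tilde\zeta_v|$ are at most $\beta$. Then $|\E\zeta_u\zeta_v|\le2\beta$, and so
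\begin{equation}\label{device}
\E\Big|\frac1N\sum_u\zeta_u\Big|\le(N^{-1}+2\beta)^{1/2}.
\end{equation}

\medskip\noindent
\underline{Step 1: conditioning on the early history.}
Let $m=[(\log N)/(8K)]$, so that $m\le n_0$ and $\rho^m$ is of order $N^\theta$. The \emph{record} of node $j$ is
$$
h(j)=\big(X_r(j),X'_r(j)\big)_{0\le r<m}.
$$
Let $A_h$ be the set of nodes with record $h$, and put $\pi(h)=|A_h|/N$. Let $\G$ be generated by all the rules and all the records $h(I(i,a))$. By \eqref{X}, the states $X_r,X'_r$, $r\le m$, are $\G$-measurable, and hence so are the sets $A_h$. Write $A(i,a)=A_{h(I(i,a))}$.

Given $\G$, the wires are independent and $I(i,a)$ is uniform on $A(i,a)$. To see this, fix an atom of $\G$. Every wiring in the atom belongs to the product of the sets $A(i,a)$. Conversely, by induction on time, every wiring in this product yields the same two trajectories up to time $m$, and so belongs to the atom. The uniform distribution conditioned on a product set is uniform on it.

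For a rule $\varphi$ and nodes $\mathbf j=(j_1,\dots,j_K)$, let $\psi(\varphi,\mathbf j)$ be the indicator of
$$
\big(\varphi(X_t(\mathbf j)),\varphi(X'_t(\mathbf j))\big)=w.
$$
For records $\mathbf h=(h_1,\dots,h_K)$, let $\Psi(\varphi,\mathbf h)$ be the average of $\psi(\varphi,\mathbf j)$ over $A_{h_1}\times\dots\times A_{h_K}$, and set it to zero if this product is empty. Then
\begin{equation}\label{ident}
\mu_{t+1}(w)=\frac1N\sum_u\psi(\phi_u,I_u),\qquad
\Phi(\mu_t)(w)=\sum_{\varphi,\mathbf h}\nu(\varphi)\prod_{a=1}^K\pi(h_a)\,\Psi(\varphi,\mathbf h).
\end{equation}

\medskip\noindent
\underline{Step 2: the wires given the records.}
Put $\zeta_u=\psi(\phi_u,I_u)-\Psi(\phi_u,h(I_u))$, and fix $U=\{u,v\}$. Consider the two trajectories $\xi^{U,m}$ started from $X_0$ and from $X'_0$. Let $J$ be the set of nodes starred in at least one of them at time $t$.

Define $\tilde\zeta_u,\tilde\zeta_v$ in the same way as $\zeta_u,\zeta_v$, but with $X_t,X'_t$ replaced by these two erased states, with stars read as zeros. The records and the sets $A_h$ are left unchanged.

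Let $\G_U$ be generated by $\G$ and the wires of the nodes outside $U$. The two erased trajectories are $\G$-measurable up to time $m$, and afterwards they do not use the wires of $U$. So they are $\G_U$-measurable, and so is $J$. By Step 1, given $\G_U$, the variables $\tilde\zeta_u$ and $\tilde\zeta_v$ are independent and centered.

Outside $J$ the erased states agree with the true ones. Therefore
$$
\E|\zeta_u-\tilde\zeta_u|\le\sum_a\Big(\P\big(I(u,a)\in J\big)+\E\frac{|J\cap A(u,a)|}{|A(u,a)|}\Big)=2\sum_a\P\big(I(u,a)\in J\big),
$$
where the equality follows by conditioning on $\G_U$.

If $I(u,a)\in J$, trace the star back to $U$ by (E3) and append the link from $I(u,a)$ to $u$. This gives a return with $r=m$ for one of the two initial states. By Lemma \ref{lem:return} and \eqref{eps},
$$
\P\big(I(u,a)\in J\big)\le C(\log N)^3N^{-\eps-\theta+2\eps\log_\rho K}\le CN^{-3\theta/4}\le CN^{-6\eps}.
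$$
The same holds for $v$, and \eqref{device} yields
\begin{equation}\label{half1}
\E\Big|\mu_{t+1}(w)-\frac1N\sum_u\Psi\big(\phi_u,h(I_u)\big)\Big|\le CN^{-3\eps}.
\end{equation}

\medskip\noindent
\underline{Step 3: the distribution of the records.}
Fix $\varphi$ and $\mathbf h$, and now put
$$
\zeta_u=\mathbf 1\{\phi_u=\varphi,\ h(I_u)=\mathbf h\}-\nu(\varphi)\prod_a\pi(h_a).
$$
For $U=\{u,v\}$, define $\tilde\zeta_u,\tilde\zeta_v$ by computing all records, and their frequencies, from the two trajectories $\xi^U$ started from $X_0$ and $X'_0$, with stars read as zeros. By (E2), these variables are independent and centered given the wires and rules of the nodes outside $U$.

Let $J'$ be the set of nodes starred before time $m$ in one of these trajectories. Only the records of nodes in $J'$ are changed, and $J'$ is independent of the wires of $U$. By (E3), each node of $J'$ is reached from $U$ by a present path of length less than $m$. So $\E|J'|\le2K^m$, and \eqref{device} applies with $\beta=CK^m/N$.

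There are at most $C4^{Km}$ pairs $(\varphi,\mathbf h)$, and $4^{Km}K^{m/2}\le e^{2Km}\le N^{1/4}$. Summing over them gives
$$
\E\sum_{\varphi,\mathbf h}\Big|\frac1N\#\{u:\phi_u=\varphi,\ h(I_u)=\mathbf h\}-\nu(\varphi)\prod_a\pi(h_a)\Big|\le CN^{-1/4}.
$$
Since $0\le\Psi\le1$, this bound, \eqref{ident} and \eqref{half1} prove the lemma.
\end{proof}

\subsection{The approximation}\label{sec:approx}

We work under the coupling of Lemma \ref{lem:couple} and estimate
$$
\Delta_t:=\big|\ol Z_t-H(\ol Y_t)\big|.
$$
The following statements about $Y$ hold w.h.p.:
\begin{enumerate}
\item[(Y1)] $Y_t\le\rho^t\log N$ for all $t$;
\item[(Y2)] either $Y_s=0$, or $Y_t\ge\rho^t/\log N$ for all $t$;
\item[(Y3)] $|Y_t/\Lambda_t-Y_s/\Lambda_s|\le N^{-\alpha}$ for all $t\ge s$;
\item[(Y4)] $\sum_{t\ge n_0}\rho^{-t}|Y_{t+1}-\rho Y_t|\le N^{-\eps}$.
\end{enumerate}
The first two hold because $\rho^{-t}Y_t\to W$, which is finite, and positive on survival. The third follows from Doob's inequality and \eqref{alpha}. The fourth follows from Markov's inequality, since by \eqref{eps}
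$$
\rho^{-t}\,\E|Y_{t+1}-\rho Y_t|\le\rho^{-t}\big(\Lambda_{t+1}^{1/2}+K|q_t-q_\infty|\Lambda_t\big)\le C\rho^{-4\eps t}.
$$
All estimates below hold on the intersection of these events with the likely events of Lemmas \ref{lem:couple} and \ref{lem:linear} and the event \eqref{good} below.

\subsubsection{Before saturation}
For $t\le n_0$ we have $\ol Y_t\le N^{-\eps}\log N$ by (Y1). If $t\le s$, then $Z_t=Y_t$, and Lemma \ref{lem:H} gives
\begin{equation}\label{early}
\Delta_t\le C\ol Y_t^{\,2}\le CN^{-\eps}(\log N)H(\ol Y_t).
\end{equation}
If $s\le t\le n_0$, then $|Z_t-Y_t|\le2N^{-\alpha}\Lambda_t$ by Lemma \ref{lem:linear} and (Y3). Hence
\begin{equation}\label{mid}
\Delta_t\le|\ol Z_t-\ol Y_t|+C\ol Y_t^{\,2}\le CN^{-\alpha}\rho^t/N.
\end{equation}

\subsubsection{Through saturation}
By Lemma \ref{lem:step} and a union bound, w.h.p.
\begin{equation}\label{good}
\max_{t<n_2}\max_w\big|\mu_{t+1}(w)-\Phi(\mu_t)(w)\big|\le N^{-2\eps}.
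\end{equation}
The map $\Phi$ acts on each marginal as $b$. By Lemma \ref{lem:stab}, the densities of ones in $X_t$ and $X'_t$ are therefore within $CN^{-2\eps}$ of $p_t$ for all $t\le n_2$. For $n_0\le t\le n_2$ they are within $CN^{-2\eps}$ of $p$, by \eqref{eps}. This has two consequences for such $t$.

First, $\ol Z_t\le2\min(p,1-p)+o(1)$, so $\ol Z_t\in[0,2\sigma]$. Indeed, $2\sigma>2\min(p,1-p)$ unless $p=1/2$, in which case $2\sigma=1$.

Second, $\mu_t$ is within $CN^{-2\eps}$ of the vector \eqref{muz} with $z=\ol Z_t$. Since $\Phi$ is a polynomial map, \eqref{good} gives
$$
\big|\ol Z_{t+1}-f(\ol Z_t)\big|\le CN^{-2\eps},\qquad n_0\le t<n_2.
$$

We now use the error recursion of \cite{BCK}. By Lemma \ref{lem:H}, $f(H(\ol Y_t))=H(\rho\ol Y_t)$, and so
\begin{align*}
\Delta_{t+1}&\le\big|\ol Z_{t+1}-f(\ol Z_t)\big|+\big|f(\ol Z_t)-f(H(\ol Y_t))\big|+\big|H(\rho\ol Y_t)-H(\ol Y_{t+1})\big|\\
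&\le CN^{-2\eps}+\rho\Delta_t+\big|\ol Y_{t+1}-\rho\ol Y_t\big|.
\end{align*}
Multiply by $N\rho^{-t-1}$ and sum from $n_0$. By \eqref{mid} and (Y4), for $n_0\le t\le n_2$,
$$
N\rho^{-t}\Delta_t\le CN^{-\alpha}+CN^{1-2\eps}\rho^{-n_0}+N^{-\eps}\le CN^{-\alpha}.
$$
Thus $\Delta_t\le CN^{-\alpha}\rho^t/N$ for all $s\le t\le n_2$.

\subsubsection{The relative error}
Put $\delta=\alpha/3$. For $t\le s$ the assertion of Theorem \ref{thm:main} follows from \eqref{early}. If $Y_s=0$, then $Z_s=0$, and both processes vanish from time $s$ on. Otherwise, (Y2) and Lemma \ref{lem:H} give, for $s\le t\le(1+\delta)\log_\rho N$,
$$
H(\ol Y_t)\ge c\Big(\frac{\rho^t}{N\log N}\wedge1\Big)\ge\frac{c\,N^{-\delta}}{\log N}\,\frac{\rho^t}N.
$$
Hence $\Delta_t\le CN^{-2\delta}(\log N)H(\ol Y_t)\le N^{-\delta}H(\ol Y_t)$. This proves Theorem \ref{thm:main}. \qed

\subsubsection{Proof of Corollary \ref{cor}}
We have
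$$
\ol Y_{n_1+k}=\rho^{\,k-\{\log_\rho N\}}\,\rho^{-n_1-k}Y_{n_1+k},
$$
and $H$ is Lipschitz. This gives (i).

At time $n=[(1+\delta)\log_\rho N]$, (Y2) shows that w.h.p.\ either $Y_s=0$ or $\ol Y_n\ge cN^\delta/\log N$. Since $H(\infty)=z_*$, and none of our estimates depends on which node is flipped,
$$
\ol Z^{(i)}_n-z_*\mathbf 1\{Z^{(i)}_s>0\}\xrightarrow[N\to\infty]{\P}0\quad\text{uniformly in }i.
$$
By Lemma \ref{lem:couple}, the indicators on the left have means tending to $\P(W>0)$ and pairwise covariances tending to zero, uniformly. Chebyshev's inequality gives (ii). \qed

\end{document}
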